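# Exact Detection Risk for the β-Model on Sparse Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to $o(1)$, the minimax risk of detecting a set of attractive vertices in the sparse $\beta$-model. The result holds for every number of signals, every signal strength and every graph sparsity $\lambda\in[1,n]$. It yields the previously missing detection boundary at $\lambda\asymp\log n$, and the risk on the boundary itself. For $o(n)$ signals we also determine the exact risk when $\lambda$ is unknown. Not knowing $\lambda$ costs nothing for sparse signals and halves the detection exponent for dense ones. Finally, a Higher Criticism Test with estimated $\lambda$ attains the sparse boundary.

## 1. Introduction

A basic question about an observed network is whether some vertices attract more edges than chance allows. Mukherjee, Mukherjee and Sen (2018), henceforth MMS, posed this as a sparse testing problem in a diluted $\beta$-model. They found the detection exponent for dense signals. For sparse signals they found the sharp constant when the graph sparsity satisfies $\lambda\gg\log n$, and proved that detection is impossible when $\lambda\ll\log n$.

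Their results leave three questions open. What happens when $\lambda\asymp\log n$? What is the risk on the boundary? What changes when $\lambda$ is unknown? We answer all three by computing the minimax risk itself.

### 1.1. Framework

We observe a graph on $[n]$ with independent edge indicators $Y_{ij}$, where
$$\mathbb P_{\beta,\lambda}(Y_{ij}=1)=\frac\lambda n\,\frac{e^{\beta_i+\beta_j}}{1+e^{\beta_i+\beta_j}},\qquad 1\le\lambda\le n .$$
Let $\Xi(s,A)$ be the set of $\beta\in[0,\infty)^n$ having exactly $s$ nonzero coordinates, each at least $A>0$. For a possibly randomized test $T\in[0,1]$, put
$$\mathrm{Risk}_\lambda(T)=\mathbb E_{0,\lambda}T+\sup_{\beta\in\Xi(s,A)}\mathbb E_{\beta,\lambda}(1-T),\qquad R=R_n(s,A,\lambda)=\inf_T\mathrm{Risk}_\lambda(T).$$
The parameters $s,A,\lambda$ are arbitrary sequences indexed by $n$.

### 1.2. Background

The $\beta$-model goes back to Holland and Leinhardt (1981) and was analyzed by Chatterjee, Diaconis and Sly (2011). After MMS, detection thresholds for degree corrections were obtained in block models by Mukherjee and Sen (2021), who also discuss degrees of order at most $\log n$ and estimated densities in that setting. Xu and Mukherjee (2021) treat exponential random graphs.

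The closest exact result is due to Narang, Perkins and Wee (2026). They compute the limiting total variation distance for one planted star of size $\log^2n\ll k\ll\sqrt n$. The case $s=1$ of Theorem 3.2(ii) below is its counterpart in our model.

For independent observations much more is known. Ingster (1997) found the Gaussian and non-Gaussian limits on the boundary for normal means, and Ditzhaus and Janssen (2018) extended this to general mixtures. Boundaries for general mixtures were derived from Hellinger asymptotics by Cai and Wu (2014) and Kotekal (2021). Arias-Castro and Wang (2015) treat Poisson means. Our contribution is to show when the graph reduces to such an independent problem, and to find the correction when it does not.

### Notation

Write $d_i$ for the degrees, $N=\binom n2$ and $\hat p=N^{-1}\sum_{i<j}Y_{ij}$. Let $\Phi$ be the standard normal distribution function. Set
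$$p=\frac{\lambda}{2n},\quad q=1-p,\quad \varepsilon=\frac sn,\quad \tau=\tanh\frac A2,\quad b=\tau\sqrt{\frac pq},\quad \mu^2=(n-1)b^2 .$$
Let $D\sim\mathrm{Bin}(n-1,p)$ and $D'\sim\mathrm{Bin}(n-1,p(1+\tau))$. Their likelihood ratio is
$$\ell(k)=\frac{\mathbb P(D'=k)}{\mathbb P(D=k)}=\frac{e^{\theta k}}{(q+pe^\theta)^{n-1}},\qquad \theta=\theta(A,\lambda)=\log\frac{1+\tau}{1-p\tau/q}.$$
The symbols $\lesssim$ and $\asymp$ hide constants independent of $n$. We drop $\lambda$ from $\mathbb P_{\beta,\lambda}$ when it is clear.

## 2. Tests

None of the following statistics involves $\lambda$, except through the tuning parameter $\theta$.

**Maximum Degree Test.** $T_{\max}$ rejects when $\max_id_i>n\hat p+5\sqrt{n\hat p\log n}+5\log n$.

**Exponential Degree Tests.** For $\theta>0$ let $\hat\ell_i=e^{\theta d_i}(1-\hat p+\hat pe^\theta)^{-(n-1)}$. These tests reject for large values of
$$\hat T_\theta=\varepsilon\sum_i(\hat\ell_i-1)\qquad\text{or}\qquad \hat U_\theta=\binom ns^{-1}\sum_{|S|=s}\prod_{i\in S}\hat\ell_i .$$
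To second order in $\theta$, $\hat T_\theta$ is a multiple of the centered variance of the degrees.

**Higher Criticism Test.** Let $M_k=\#\{i:d_i\ge k\}$, $G_r(k)=\mathbb P(\mathrm{Bin}(n-1,r)\ge k)$ and $p^+=\min\{1,\hat p+\sqrt{\hat p}\,(\log n)/n\}$. The test $T_{HC}$ rejects if $T_{\max}$ rejects, or if for some $k$
$$M_k>nG_{p^+}(k)+(\log n)^2\sqrt{nG_{p^+}(k)} .$$
It is a plug-in version of the tests of Donoho and Jin (2004) and MMS, and uses none of $s,A,\lambda$.

## 3. Main Results

We begin with dense signals. Define $\sigma_\pm\ge0$ by
$$\sigma_\pm^2=\frac{s^2}{n}\big(e^{\mu^2}-1\pm\mu^2\big).$$

**Theorem 3.1.** *If $\sqrt n/\log n\le s\le n$, then $R=2\Phi(-\sigma_+/2)+o(1)$.*

The term $+\mu^2$ reflects the dependence between degrees: each edge is counted at both of its ends.

For sparse signals let $X=\varepsilon(\ell(D)-1)$, let $X_1,\dots,X_n$ be independent copies of $X$, and put
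$$H=n\,\mathbb E\min(X^2,|X|),\qquad \rho=\mathbb E\min\Big\{1,\prod_i(1+X_i)\Big\}=\frac1{2\pi}\int_{\mathbb R}\frac{\big(\mathbb E(1+X)^{1/2+it}\big)^n}{t^2+1/4}\,dt. \tag{3.1}$$
The last equality is the Fourier representation of $e^{-|w|/2}$. The number $\rho$ is the optimal risk for detecting a sparse binomial mixture from $n$ independent observations.

**Theorem 3.2.** *Suppose $s\le\sqrt n/\log n$.*

*(i) If $s\to\infty$, then $R=\rho+o(1)$. In particular, $R\to0$ if and only if $H\to\infty$, and $R\to1$ if and only if $H\to0$.*

*(ii) If $s$ is fixed, then $R=\mathbb P(\ell(D')\le n)^s+o(1)$.*

Up to passing to subsequences, these two theorems cover all parameters. Here are some explicit consequences.

**Corollary 3.3.** *Let $s\sim n^{1-\alpha}$ with $1/2<\alpha<1$.*

*(i) Suppose $\lambda\sim2c\log n$ with $c\in(0,\infty)$, and $\tau\to\tau_0\in[0,1]$. Let $I(x)=x\log x-x+1$, let $x_c>1$ solve $cI(x_c)=1$, and set*
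$$\alpha^*=\begin{cases}(1+c\tau_0^2)/2, & (1+\tau_0)^2\le x_c,\\ c\,(x_c\log(1+\tau_0)-\tau_0), & 1+\tau_0<x_c<(1+\tau_0)^2,\\ 1,& x_c\le1+\tau_0.\end{cases}$$
*Then $R\to0$ if $\alpha<\alpha^*$, and $R\to1$ if $\alpha>\alpha^*$.*

*(ii) Suppose $\lambda\gg\log n$, $\alpha<3/4$ and $\mu^2=(2\alpha-1)\log n+x+o(1)$. Then $R\to2\Phi(-e^{x/2}/2)$.*

*(iii) Suppose $\lambda\gg\log n$, $\alpha>3/4$ and $\mu^2\sim2\gamma^{-2}\log n$, where $\gamma=(1-\sqrt{1-\alpha})^{-1}$. Let $k_0=\min\{k:\varepsilon\ell(k)\ge1\}$. If $n\mathbb P(D=k_0)/\theta\to a\in(0,\infty)$, then, with $z=1/2+it$,*
$$R\to\frac1{2\pi}\int_{\mathbb R}\exp\Big\{a\,\frac{\Gamma(-\gamma)\Gamma(\gamma-z)}{\Gamma(-z)}\Big\}\frac{dt}{t^2+1/4}.$$

**Remark 1.** Part (i) fills the gap in Theorem 3.2 of MMS. For example, taking $\tau_0=1$, every $\alpha<1$ is detectable exactly when $2c\ge2/(2\log2-1)\approx5.18$.

When $\tau\to0$ we have $\mu^2\sim\lambda\tanh^2(A)/(8q)$. So (ii) and (iii) describe the risk exactly on their boundary $C_{\rm sparse}(\alpha)$. Their impossibility result for $\lambda\ll\log n$ follows from $H\le(s^2/n)e^{\mu^2}$ and $\mu^2\le\lambda$.

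We next treat unknown $\lambda$. Put
$$R^\circ(\lambda)=\begin{cases}2\Phi(-\sigma_-/2), & s>\sqrt n/\log n,\\ R_n(s,A,\lambda), & s\le\sqrt n/\log n.\end{cases}$$

**Theorem 3.4.** *Suppose $s=o(n)$.*

*(i) There are tests $T^*$, not depending on $\lambda$, such that $\mathrm{Risk}_\lambda(T^*)\le R^\circ(\lambda)+o(1)$ uniformly in $\lambda\in[1,n]$.*

*(ii) If $\Lambda\subset[1,n]$ is an interval containing $\lambda$ and of length $\gg\lambda s/n$, then*
$$\inf_T\sup_{\lambda'\in\Lambda}\mathrm{Risk}_{\lambda'}(T)\ge R^\circ(\lambda)-o(1).$$

**Remark 2.** For $s\sim n^{1-\alpha}$ with $\alpha<1/2$, the critical value of $\mu$ has order $n^{-(1/2-\alpha)}$ when $\lambda$ is known and $n^{-(1/2-\alpha)/2}$ when it is not. In their discussion, MMS predicted that the sparse threshold would not change and that the dense one might. Theorem 3.4 confirms both predictions at the level of the exact risk.

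MMS also asked how Higher Criticism behaves with an estimated $\lambda$.

**Theorem 3.5.** *If $s\le\sqrt n/\log n$ and $H\ge(\log n)^6$, then $\mathrm{Risk}_\lambda(T_{HC})\to0$.*

By Theorem 3.2, this is optimal up to a polylogarithmic factor in $H$, for every $\lambda\in[1,n]$.

## 4. Discussion

For known $\lambda$ the asymptotic minimax risk is now determined without restriction. For unknown $\lambda$ we assume $s=o(n)$, which includes every $\alpha\in(0,1)$. Some restriction is needed, since for $s=n$ the alternative contains Erdős–Rényi graphs.

The tests attaining the exact risk use $s$ and $A$. We do not determine the exact price of adapting to them, although Theorem 3.5 bounds it in the sparse regime.

## 5. Proofs of main results

We pass to subsequences whenever convenient. Uniformity in $\beta$ or $\lambda$ is obtained by treating arbitrary sequences.

### 5.1. Some properties of the degrees

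For an edge $e=ij$ put
$$\xi_e=\frac{Y_e-p}{\sqrt{pq}},\qquad \delta_e=\mathbb E_\beta\xi_e=\sqrt{\frac pq}\tanh\frac{\beta_i+\beta_j}2,\qquad \mu_i=\sqrt{\frac{(n-1)p}q}\tanh\frac{\beta_i}2 .$$
Then $d\mathbb P_\beta/d\mathbb P_0=\prod_e(1+\delta_e\xi_e)$ and $\ell_i:=\ell(d_i)=\prod_{j\ne i}(1+b\xi_{ij})$. Moreover,
$$\max(\mu_i,\mu_j)\le\sqrt{n-1}\,\delta_{ij}\le\mu_i+\mu_j,\qquad |b\xi_e|\le\tau,\qquad \mathbb E_\beta\xi_e^2\le2,\qquad \tau^2\le4\mu^2 .$$

Let $x_i=b\sum_j\delta_{ij}$ and $y=(2b/n)\sum_e\xi_e$. We have
$$x_i\le2\mu\max_j\mu_j,\qquad 0\le\mathbb E_\beta y=\frac1n\sum_ix_i\le\frac{2\mu}n\sum_i\mu_i,\qquad \mathrm{Var}_\beta\,y\le4b^2. \tag{5.1}$$
If $\theta=\theta(A,\lambda)$, then $1+b\xi_e=e^{\theta Y_e}/(q+pe^\theta)$. Averaging this over $e$ gives the exact identity
$$\hat\ell_i=\ell_i\Big(1+\frac y{n-1}\Big)^{-(n-1)}. \tag{5.2}$$

Let $L_S$ be the likelihood ratio of $\beta=A\mathbf 1_S$ against $\beta=0$. Let $L$ be the average of $L_S$ over $|S|=s$, and let $\mathbb Q=\mathbb Q_\lambda$ be the corresponding mixture.

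**Lemma 5.1.** *If $T$ is invariant under relabelling and nondecreasing in the edges, then $\sup_{\Xi(s,A)}\mathbb E_\beta(1-T)=\mathbb E_{\mathbb Q}(1-T)$. Consequently $R=\mathbb E_0\min(1,L)$.*

*Proof.* Edge probabilities increase with $\beta$, which gives the first claim. The Bayes test $\mathbf 1\{L>1\}$ is invariant and nondecreasing, so it is minimax. ∎

With $C_0=400$, consider the condition
$$\max_i\mu_i^2\le C_0\log n. \tag{B}$$

**Lemma 5.2.** *We have $\mathbb E_0T_{\max}\to0$. If $\beta$ has $o(n)$ nonzero coordinates and violates (B), then $\mathbb E_\beta T_{\max}\to1$.*

*Proof.* Under every $\beta$, $n(\hat p-\mathbb E\hat p)=O_P(\sqrt p)$. Bernstein's inequality gives $\mathbb P_0(d_i>np+4\sqrt{np\log n}+4\log n)\le n^{-3}$, which proves the first claim.

For the second, let $i$ maximize $\beta_i$ and put $\tau_*=\tanh(\beta_i/2)$. Then $\mathbb Ed_i\ge(n-1)p(1+\tau_*)$ and $\mathbb E\hat p\le p(1+o(\tau_*))$. Hence
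$$d_i-n\hat p\ge(1-o(1))np\tau_*-O_P(\sqrt{np}).$$
Since $np\tau_*^2\ge200\log n$, we have $np\tau_*\ge\max\{14\sqrt{np\log n},\,200\log n\}$. So $T_{\max}$ rejects with probability tending to one. ∎

**Lemma 5.3.** *(a) For every $\beta$ and $h$, $\mathrm{Var}_\beta\sum_ih(d_i)\le2\sum_i\mathrm{Var}_\beta\,h(d_i)$.*

*(b) If $0\le h(k+1)-h(k)\le c\,(\ell(k+1)-\ell(k))$ for all $k$, then $0\le\mathrm{Cov}_0(h(d_1),h(d_2))\le c^2b^2$.*

*Proof.* For (a), expand in the orthogonal basis of products of centered edge variables. A nonempty set of edges lies in at most two stars.

For (b), condition on $Y_{12}$, as MMS do. The covariance equals $pq\,(\mathbb E[h(D^-+1)-h(D^-)])^2$ with $D^-\sim\mathrm{Bin}(n-2,p)$. For $h=\ell$ it equals $b^2$. ∎

The next lemma is a form of the argument behind small subgraph conditioning (Janson, 1995).

**Lemma 5.4.** *Let $L=dQ/dP$ and $\sigma>0$. Suppose $\mathbb E_PL^2\le e^{\sigma^2}+o(1)$ and $T\Rightarrow\mathcal N(0,\sigma^2)$ under $P$. Suppose also that*
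$$\liminf Q(T>x)\ge1-\Phi\big((x-\sigma^2)/\sigma\big)\quad\text{for all }x. \tag{5.3}$$
*Then $\mathbb E_P\min(1,L)\to2\Phi(-\sigma/2)$.*

*Proof.* Let $g_K(x)=\min(e^{x-\sigma^2/2},K)$ and $W\sim\mathcal N(0,\sigma^2)$. Then
$$\limsup\mathbb E_P(L-g_K(T))^2\le e^{\sigma^2}-2\mathbb Eg_K(W+\sigma^2)+\mathbb Eg_K(W)^2 .$$
The right side tends to $0$ as $K\to\infty$. Hence $L\Rightarrow e^{W-\sigma^2/2}$, and $\mathbb E\min(1,e^{W-\sigma^2/2})=2\Phi(-\sigma/2)$. ∎

Finally, define
$$f_i=\ell_i-1-b\sum_j\xi_{ij},\qquad V=\varepsilon\sum_if_i,\qquad Z=N^{-1/2}\sum_e\xi_e,\qquad m_\beta=\sum_i\mu_i^2 .$$
Suppose $s\ge\sqrt n/\log n$ and $\sigma_-\to\sigma\in[0,\infty)$. Then
$$e^{\mu^2}=O(\log^2n),\qquad \varepsilon\mu^2=O(n^{-1/2}),\qquad \frac{s^2}n\big((1+b^2)^{n-1}-1-\mu^2\big)\to\sigma^2. \tag{5.4}$$
The mean $\mathbb E_\beta f_i$ is the sum of the elementary symmetric polynomials of degree at least two in the nonnegative numbers $b\delta_{ij}$. Therefore, for $\beta\in\Xi(s,A)$ and $n\ge4$,
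$$\mathbb E_\beta V\ge\sigma^2-o(1),\qquad \mathbb E_\beta V\ge\varepsilon\mu^2m_\beta/3. \tag{5.5}$$

The following lemma is proved in Appendix A.

**Lemma 5.5.** *Suppose $s\ge\sqrt n/\log n$ and $\sigma_-\to\sigma\in[0,\infty)$, and let $\beta\ge0$ satisfy (B). Then $\mathrm{Var}_\beta V\le n^{o(1)}$. If also $m_\beta\le n^{0.6}$, then under $\mathbb P_\beta$*
$$(V-\mathbb E_\beta V,\ Z-\mathbb E_\beta Z)\Rightarrow\mathcal N(0,\sigma^2)\otimes\mathcal N(0,1).$$

### 5.2. Proof of Theorem 3.1

Let $S,S'$ be independent uniform $s$-subsets, and put $J=|S\cap S'|$ and $\zeta=J-s^2/n$. By Hoeffding (1963, Theorem 4), $\mathbb E\phi(J)\le\mathbb E\phi(\mathrm{Bin}(s,\varepsilon))$ for convex $\phi$. Thus
$$\mathbb Ee^{x\zeta}\le\exp\Big\{\frac{s^2}n(e^x-1-x)\Big\},\qquad \mathbb E|\zeta|\le\frac s{\sqrt n}. \tag{5.6}$$
Under $A\mathbf 1_S$ we have $\delta_e=bg_e$, where
$$g_{ij}=\mathbf 1_S(i)+\mathbf 1_S(j)-\kappa\mathbf 1_S(i)\mathbf 1_S(j),\qquad \kappa=\frac{2\tau^2}{1+\tau^2}\le1 .$$
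Define $g'$ from $S'$ in the same way. Then $\sum_eg_eg_e'\le(n-2)J+s^2$. So, when $\sigma_+$ is bounded,
$$\mathbb E_0L^2=\mathbb E\prod_e(1+b^2g_eg_e')\le e^{b^2s^2}\,\mathbb Ee^{\mu^2J}\le e^{\sigma_+^2+o(1)}.$$
This settles the case $\sigma_+\to0$.

Suppose $\sigma_+\to\sigma\in(0,\infty)$. We may assume $\sigma_-\to\sigma_1$ and $2s^2\mu^2/n\to\sigma_2^2$, so that $\sigma^2=\sigma_1^2+\sigma_2^2$. Take $T=V+\sigma_2Z$. By Lemma 5.5, $T\Rightarrow\mathcal N(0,\sigma^2)$ under the null.

The vector $\beta=A\mathbf 1_S$ satisfies (B) and has $m_\beta=s\mu^2=O(\sqrt n)$. Since $\kappa\varepsilon\le8\varepsilon\mu^2\to0$,
$$\mathbb E_\beta Z=\frac b{\sqrt N}\Big(s(n-1)-\kappa\binom s2\Big)\to\sigma_2 .$$
Lemma 5.5 and (5.5) now give (5.3) under $\mathbb Q$. Lemmas 5.1 and 5.4 yield $R\to2\Phi(-\sigma/2)$.

If $\sigma_+\to\infty$, decrease $A$ until $\sigma_+$ equals a large constant. This can only increase $R$, so $R\to0$. ∎

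### 5.3. Proof of Theorem 3.2

We have $1+x/2-\sqrt{1+x}\asymp\min(x^2,|x|)$ for $x\ge-1$. Hence $a=\mathbb E\sqrt{1+X}$ satisfies $1-a\asymp H/n$. The standard bounds $1-\sqrt{1-a^{2n}}\le\rho\le a^n$ show that $\rho\to0$ if and only if $H\to\infty$, and $\rho\to1$ if and only if $H\to0$.

Suppose first that $\mu^2>C_0\log n$. Then $R\to0$ by Lemma 5.2. Since $\sqrt{1+x}\le1+x/2-x^2/12$ on $[-1,1]$,
$$\mathbb P(\ell(D')\le2n)\le\sqrt{2n}\,\mathbb E\sqrt{\ell(D)}\le\sqrt{2n}\,e^{-\mu^2/12}\to0 .$$
It follows that $H\ge(1/2-o(1))s$, and both parts of the theorem hold.

From now on $\mu^2=O(\log n)$, so that $sb=O((\log n)^{-1/2})$. For $|S|=k\le1/b$ we claim that
$$\mathbb E_0\Big|L_S-\prod_{i\in S}\ell_i\Big|\lesssim kb. \tag{5.7}$$
The two expressions share a nonnegative factor of mean one coming from the edges that leave $S$. The remaining factors, independent of it, are $\prod_{e\subset S}(1+bg_e\xi_e)$ and $\prod_{e\subset S}(1+b\xi_e)^2$. Each is within $O(kb)$ of $1$ in $L^2$, because $g_e\le2$ and $\mathbb E_0(1+b\xi_e)^4\le1+11b^2$. This proves the claim.

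In particular, $U=\binom ns^{-1}\sum_{|S|=s}\prod_{i\in S}\ell_i$ satisfies
$$\mathbb E_0|L-U|\to0. \tag{5.8}$$
Write $\bar\ell=n^{-1}\sum_i\ell_i$, which has null mean one.

*Proof of (i). Step 1: a product prior.* Let $t=s(1\pm s^{-1/3})$, and put each vertex in $S$ independently with probability $t/n$. Let $L_t$ be the resulting likelihood ratio and $B(t)=\mathbb E_0\min(1,L_t)$ the Bayes risk.

The Bayes tests for this prior and for the uniform prior are invariant and nondecreasing. So their type II errors under $A\mathbf 1_S$ decrease with $|S|$. Using each test in the other problem gives
$$B(t)-\mathbb P(|S|<s)\le R\le B(t)+\mathbb P(|S|>s).$$
Choose the plus sign on the left and the minus sign on the right, so that both probabilities vanish. It suffices to prove $B(t)=\rho+o(1)$ for both signs.

*Step 2: factorization.* Let
$$\Pi=\prod_i\Big(1+\frac tn(\ell_i-1)\Big)=\mathbb E_S\prod_{i\in S}\ell_i,\qquad K=s(\log n)^{1/4}.$$
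By (5.7), sets with $|S|\le K$ contribute $O(Kb)=o(1)$ to $L_t-\Pi$ in $L^1$. Larger sets contribute a term of mean $\mathbb P(|S|>K)\to0$ to $L_t$. To $\Pi$ they contribute at most
$$\sum_{k>K}\frac{(t\bar\ell)^k}{k!}\le\sum_{k>K}\Big(\frac{et\bar\ell}K\Big)^k=o_P(1).$$
Thus $B(t)=\mathbb E_0\min(1,\Pi)+o(1)$.

*Step 3: removing the dependence.* Put $h(k)=\log(1+\frac tn(\ell(k)-1))$ and $W=\log\Pi=\sum_ih(d_i)$. Let $\tilde W$ be the same sum over $n$ independent copies of $D$.

Nondecreasing functions of independent variables are associated (Esary, Proschan and Walkup, 1967). Newman (1980, Theorem 1) proved that associated square-integrable variables $\eta_j$ satisfy
$$\Big|\mathbb Ee^{iu\sum_j\eta_j}-\prod_j\mathbb Ee^{iu\eta_j}\Big|\le u^2\sum_{j<k}\mathrm{Cov}(\eta_j,\eta_k).$$
Lemma 5.3(b) with $c=2t/n$ therefore gives
$$|\mathbb E_0e^{iuW}-\mathbb Ee^{iu\tilde W}|\le2u^2t^2b^2\to0 .$$

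For $x\ge-1/2$ we have $x-\log(1+x)\asymp\min(x^2,|x|)$ and $\log^2(1+x)\lesssim\min(x^2,|x|)$. By Lemma 5.3(a), both $W$ and $\tilde W$ have mean $\asymp-H$ and variance $\lesssim H$.

If $H\to\infty$, both tend to $-\infty$ in probability, and $B(t)$ and $\rho$ tend to $0$. If $H$ is bounded, both are tight and have the same subsequential limits. In that case $B(t)=\mathbb E\min(1,e^{\tilde W})+o(1)$.

It remains to replace $t$ by $s$ in the independent model when $H$ is bounded. The squared Hellinger distance between the two product alternatives is at most
$$n\,\mathbb E\Big(\sqrt{1+tX/s}-\sqrt{1+X}\Big)^2\le s^{-2/3}\,n\,\mathbb E\frac{X^2}{1+X}\lesssim s^{-2/3}H\to0 .$$
This proves (i).

*Proof of (ii).* For fixed $0<\delta<K$ we claim that
$$\mathbb P(\delta n<\ell(D')\le Kn)\to0 .$$
If $\mu$ is bounded, this follows from Markov's inequality and $\mathbb E\ell(D')\le e^{\mu^2}$. If $\mu\to\infty$, the event contains $O(1/\tau)$ values of $D'$, because $\theta\ge\tau/2$. Each value has probability $O((np)^{-1/2})$, so the total is $O(1/\mu)$.

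Next,
$$n\mathbb P(\ell(D)>\delta n)\le\delta^{-1}\mathbb P(\delta n<\ell(D')\le Kn)+1/K .$$
Since $K$ is arbitrary, the left side tends to $0$. Thus $\max_i\ell_i=o_P(n)$ under the null.

Let $c_n=\mathbb P(\ell(D')\le n)$. The average of the variables $\min(\ell_i,\delta n)$ has mean $c_n+o(1)$. By Lemma 5.3(b) its variance is at most $\delta+b^2$. Hence $\bar\ell=c_n+o_P(1)$.

As $s$ is fixed and $\max_i\ell_i=o_P(n)$, we get $U=\bar\ell^{\,s}+o_P(1)=c_n^s+o_P(1)$. Lemma 5.1 and (5.8) finish the proof. ∎

### 5.4. Proof of Theorem 3.4

The plug-in statistics are not monotone, so Lemma 5.1 does not apply to them. The next proposition handles general alternatives directly.

**Proposition 5.6.** *Suppose $\sqrt n/\log n\le s=o(n)$, $\sigma_-\to\sigma\in(0,\infty)$ and $\theta=\theta(A,\lambda)$. Then $\hat T_\theta\Rightarrow\mathcal N(0,\sigma^2)$ under $\mathbb P_0$. Moreover, $\hat T_\theta$ satisfies (5.3) under $\mathbb P_\beta$ for every sequence $\beta\in\Xi(s,A)$ obeying (B).*

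*Proof.* Let $\beta=0$ or let $\beta$ be as stated. By (5.1), (5.4) and (B), $y=o_P(1)$. Since $\bar\ell=1+y+V/s$, identity (5.2) gives
$$\hat T_\theta=s\Big[\Big(1+y+\frac Vs\Big)\Big(1+\frac y{n-1}\Big)^{1-n}-1\Big]=(1+o_P(1))V+O_P(sy^2).$$
Now $s\,\mathrm{Var}\,y\le4sb^2\to0$. By (5.1), Cauchy–Schwarz and (5.5),
$$s(\mathbb Ey)^2\le4\varepsilon^2\mu^2m_\beta\le12\varepsilon\,\mathbb EV .$$
Therefore $\hat T_\theta=(1+o_P(1))V+o_P(1+\mathbb EV)$.

If $m_\beta\le n^{0.6}$, Lemma 5.5 and (5.5) give the conclusions. Otherwise, note that $\sigma_-^2\le n\varepsilon^2\mu^4e^{\mu^2}$, so $\varepsilon\mu^2\ge n^{-1/2-o(1)}$. Then $\mathbb EV\ge n^{0.1-o(1)}$, while $\mathrm{Var}\,V\le n^{o(1)}$. Hence $\hat T_\theta\to\infty$ in probability. ∎

*Proof of (i).* Let $\eta=\max(\sqrt\varepsilon,n^{-1/3})$. We first treat a window $\mathcal I=[\lambda_0,\lambda_0e^\eta]\cap[1,n]$ and show that
$$\limsup_n\ \inf_T\ \sup_{\lambda\in\mathcal I}\big(\mathrm{Risk}_\lambda(T)-R^\circ(\lambda)\big)\le0 \tag{5.9}$$
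for every sequence $\lambda_0\in[1,n]$.

Put $\theta_0=\theta(A,\lambda_0)$. For $\lambda\in\mathcal I$ we have $\theta_0=\theta(A',\lambda)$, where
$$\tau'=\tanh\frac{A'}2=\frac{q(e^{\theta_0}-1)}{q+pe^{\theta_0}}.$$
The derivative of $\log\tau'$ with respect to $\log p$ lies in $[-2,0]$. So $(1-2\eta)\tau\le\tau'\le\tau$, and in particular $\Xi(s,A)\subset\Xi(s,A')$.

*Dense signals.* Suppose $\sigma_-\to\sigma\in(0,\infty)$ at $\lambda_0$. By (5.4), $\eta(1+\mu^2)\to0$. Hence $\sigma_-\to\sigma$ at both $(A,\lambda)$ and $(A',\lambda)$, uniformly over $\mathcal I$.

Reject when $\hat T_{\theta_0}>\sigma^2/2$ or when $T_{\max}$ rejects. By Lemma 5.2 and Proposition 5.6 applied at $A'$, the risk is at most $2\Phi(-\sigma/2)+o(1)$.

If $\sigma=0$, the trivial test gives (5.9). If $\sigma=\infty$, decrease $A$ as in Section 5.2.

*Sparse signals.* If $\mu^2>C_0\log n$ at $\lambda_0$, use $T_{\max}$. Otherwise fix $\delta>0$, let $\phi(x)=\min\{1,(\log x)_+/\delta\}$, and use the test $\max\{\phi(\hat U_{\theta_0}),T_{\max}\}$.

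Let $U',L',y'$ be the variables $U,L,y$ at $(A',\lambda)$. Under the null, and under any alternative satisfying (B), (5.1) gives
$$sy'=O(s^2\log n/n)+O_P(sb)=o_P(1).$$
By (5.2), $\hat U_{\theta_0}/U'\to1$ in probability. Thus $\phi(\hat U_{\theta_0})$ may be replaced by the invariant nondecreasing test $\phi(U')$.

Lemmas 5.1 and 5.2 and (5.8) bound the risk by
$$\mathbb E_0\big[\phi(U')+U'(1-\phi(U'))\big]+o(1)\le R_n(s,A',\lambda)+e^\delta-1+o(1).$$
The edgewise $\chi^2$ divergences between the models $A\mathbf 1_S$ and $A'\mathbf 1_S$ sum to $O(s\mu^2\eta^2)=o(1)$. So $R_n(s,A',\lambda)=R_n(s,A,\lambda)+o(1)$. Letting $\delta\to0$ proves (5.9).

*Choosing the window.* Since (5.9) holds for every sequence, there are tests $T_{\mathcal I}$ with $\mathrm{Risk}_\lambda(T_{\mathcal I})\le R^\circ(\lambda)+o(1)$, uniformly over windows $\mathcal I$ and $\lambda\in\mathcal I$.

Draw $u$ uniformly from $\{1/n,2/n,\dots,1\}$, and partition $(0,\infty)$ into the cells $[e^{\eta(u+k)},e^{\eta(u+k+1)})$, $k\in\mathbb Z$. Assign to each cell a window containing its intersection with $[1,n]$. Let $T^*$ be the test of the cell containing $2n\hat p$, and accept if $\hat p=0$.

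Uniformly over the null and the alternatives,
$$|\log(2n\hat p/\lambda)|\le2\varepsilon+O_P(n^{-1/2})=o_P(\eta).$$
So with probability $1-o(1)$ the selected cell is the one containing $\lambda$, which does not depend on the data. This proves (i).

*Proof of (ii).* Only the case $s>\sqrt n/\log n$ with $\sigma_-\to\sigma<\infty$ needs proof. As in Arias-Castro and Verzelen (2014), we use a null with the same expected number of edges as the alternative.

Let $\bar g$ be the average of $g_e$ over all edges, and put $\omega=1+\tau\bar g\in[1,1+2\varepsilon]$. This factor does not depend on $\lambda$. We claim that if $\omega\lambda\le n$, then every test satisfies
$$\mathbb E_{0,\omega\lambda}T+\mathbb E_{\mathbb Q_\lambda}(1-T)\ge2\Phi(-\sigma/2)-o(1). \tag{5.10}$$

The likelihood ratio $\tilde L=d\mathbb Q_\lambda/d\mathbb P_{0,\omega\lambda}$ satisfies
$$\mathbb E_{0,\omega\lambda}\tilde L^2\le\mathbb E\exp\Big\{c^2\sum_e(g_e-\bar g)(g_e'-\bar g)\Big\},\qquad c^2=\frac{p^2\tau^2}{\omega p(1-\omega p)}=b^2(1+O(\varepsilon)).$$
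Put $u_i=\mathbf 1_S(i)-\varepsilon$, and define $u_i'$ from $S'$. Then
$$g_{ij}-\bar g=(1-\kappa\varepsilon)(u_i+u_j)-\kappa(u_iu_j-\bar w),$$
where $\bar w$ is the average of $u_iu_j$ over edges.

We have $\sum_iu_i=0$, $\sum_iu_iu_i'=\zeta$ and $u_i^2=(1-2\varepsilon)u_i+\varepsilon(1-\varepsilon)$. These give, for sums over $i<j$,
$$\sum(u_i+u_j)(u_i'+u_j')=(n-2)\zeta,\qquad \sum(u_i+u_j)u_i'u_j'=-(1-2\varepsilon)\zeta,$$
$$\sum(u_iu_j-\bar w)(u_i'u_j'-\bar w)\le\zeta^2/2 .$$
Since $|\zeta|\le s$, the exponent is at most $\mu^2\zeta+v|\zeta|$ with $v=O(\varepsilon\mu^2)$.

For $0\le v\le\mu^2$ we have $e^{\mu^2\zeta+v|\zeta|}\le e^{(\mu^2+v)\zeta}+2v|\zeta|$. By (5.4) and (5.6), $\mathbb E_{0,\omega\lambda}\tilde L^2\le e^{\sigma^2}+o(1)$. This proves (5.10) when $\sigma=0$.

For $\sigma>0$, apply Lemma 5.4 to $\hat T_{\theta(A,\lambda)}$. Proposition 5.6 gives (5.3) under $\mathbb Q_\lambda$. It also gives the null limit under $\mathbb P_{0,\omega\lambda}$, because $\omega\lambda\in[\lambda,\lambda e^\eta]$. Thus (5.10) holds.

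Now fix $K$. For large $n$, $\Lambda$ contains points $\lambda_k=\lambda_0\omega^k$, $0\le k\le K$, one of which is $\lambda$. At each of them $\sigma_-\to\sigma$. Sum (5.10) over $\lambda_0,\dots,\lambda_{K-1}$. Shifting the type I errors by one index changes the sum by at most $1$, so
$$K\sup_{\lambda'\in\Lambda}\mathrm{Risk}_{\lambda'}(T)+1\ge2K\Phi(-\sigma/2)-o(1).$$
Let $n\to\infty$ and then $K\to\infty$. ∎

### 5.5. Proof of Theorem 3.5

*Type I error.* With high probability $p^+\ge p$, so we may replace $G_{p^+}$ by $G=G_p$. With probability at least $1-1/n$, $M_k=0$ for all $k$ with $G(k)\le n^{-2}$.

Split the other values of $k$ into $O(\log n)$ classes $2^{-j-1}<G(k)\le2^{-j}$. Each set $\{k,\dots,n-1\}$ is a disjoint union of $O(\log n)$ dyadic intervals, truncated at $n-1$. Apply Cauchy–Schwarz to this decomposition and Lemma 5.3(a) to each interval. This is the Rademacher–Menshov argument, and it gives
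$$\mathbb E_0\max_{k\text{ in class }j}(M_k-nG(k))^2\lesssim n2^{-j}\log^2n .$$
Each class therefore causes rejection with probability $O(\log^{-2}n)$. With Lemma 5.2, the type I error vanishes.

*Type II error.* By Lemma 5.2 we may assume (B). Put $G'=G_{p(1+\tau)}$.

The event $\ell(D)<1$ contributes at most $n\varepsilon^2\le1$ to $H$. Cover its complement by the event $\varepsilon\ell(D)>1$ and the $O(\log n)$ events $2^j\le\ell(D)<2^{j+1}$ with $j\ge0$ and $\varepsilon2^j\le1$. If such an event has smallest point $k$, it contributes at most
$$4\min\Big\{sG'(k),\ \frac{(sG'(k))^2}{nG(k)}\Big\}.$$
Here we used $G'(k)\ge2^jG(k)$ for the dyadic events, and $sG'(k)\ge nG(k)$ for the remaining one. So some $k$ satisfies
$$sG'(k)\gtrsim\log^5n,\qquad sG'(k)\gtrsim(\log n)^{5/2}\sqrt{nG(k)}. \tag{5.11}$$

Under (B), $\mathbb E\hat p-p=O(\sqrt p/n)$. Hence $p^+\le r:=p+2\sqrt p\,(\log n)/n$ with high probability.

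The density ratio of $\mathrm{Bin}(n-1,r)$ to $\mathrm{Bin}(n-1,p)$ at $d$ is at most $\exp\{(r-p)(d-(n-1)p)/(pq)\}$. For $d\le np+C(\sqrt{np\log n}+\log n)$ this is at most $1+O(\log^2n/\sqrt n)$. For a large constant $C$, greater values of $d$ have probability at most $n^{-3}$, by Bernstein's inequality.

Consequently the rejection threshold at $k$ is, with high probability, at most
$$nG(k)+O\big(\log^2n\sqrt{nG(k)}\big)+o(1).$$
On the other hand,
$$\mathbb E_\beta M_k\ge nG(k)+sG'(k)-sG(k),\qquad sG(k)\le\sqrt{nG(k)},\qquad \mathrm{Var}_\beta M_k\le2\mathbb E_\beta M_k .$$
Chebyshev's inequality and (5.11) complete the proof. ∎

## Appendix A. Proof of Lemma 5.5

We use the vertex-deletion decomposition of Barbour, Karoński and Ruciński (1989). Expectations are under $\mathbb P_\beta$, and $a\preceq a'$ means $a\le n^{o(1)}a'$. Put $w_e=b\xi_e$ and $\tilde w_e=w_e-\mathbb Ew_e$.

*Moment bounds.* By (5.1), (5.4) and (B), $x_i\lesssim\mu\sqrt{\log n}=o(\log n)$. Since $\mathbb E(1+w_e)^4\le\exp(4b\delta_e+22b^2)$, every subproduct of $\ell_i$ has $L^4$ norm $\preceq1$.

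The Burkholder–Rosenthal inequality (Burkholder, 1973) states that martingale differences $\Delta_k$ satisfy
$$\mathbb E\Big(\sum_k\Delta_k\Big)^4\lesssim\mathbb E\Big(\sum_k\mathbb E_{k-1}\Delta_k^2\Big)^2+\sum_k\mathbb E\Delta_k^4 .$$
Enumerate the edges at $i$, and let $F_k$ depend only on earlier edges at $i$ and on edges not at $i$. We have $\sum_k\mathbb Ew_k^2\le2\mu^2$, $\sum_k\mathbb Ew_k^4\le2\tau^2\mu^2\le8\mu^4$ and $\sum_k\mathbb Ew_k=x_i\preceq\mu$. Therefore
$$\Big\|\sum_k\tilde w_kF_k\Big\|_4+\Big\|\sum_kw_kF_k\Big\|_4\preceq\mu\max_k\|F_k\|_4. \tag{A.1}$$

With $P_k=\prod_{j<k}(1+w_j)$ we have $\ell_i-1=\sum_kw_kP_k$ and $f_i=\sum_kw_k(P_k-1)$. So (A.1) gives $\|\ell_i-1\|_4\preceq\mu$, and the same bound holds for subproducts. A second application gives $\|f_i\|_4\preceq\mu^2$.

*Deleting a vertex.* Let $\ell_j^{(i)}$ be $\ell_j$ with the factor of the edge $ij$ removed. Define
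$$V_i=\varepsilon(f_i-\mathbb Ef_i),\qquad E_i=\varepsilon\sum_{j\ne i}\tilde w_{ij}(\ell_j^{(i)}-1),\qquad Z_i=\frac1{b\sqrt N}\sum_{j\ne i}\tilde w_{ij}.$$
Put $\tilde V=V-\mathbb EV=\sum_iV_i$ and $\tilde Z=Z-\mathbb EZ$. Both $\tilde V-V_i-E_i$ and $\tilde Z-Z_i$ are measurable with respect to the $\sigma$-field $\mathcal F_i$ generated by the edges not at $i$. The variable $V_i$ is independent of $\mathcal F_i$.

By (A.1) and (5.4), $V_i$, $E_i$ and $Z_i$ have $L^4$ norm $\preceq n^{-1/2}$. Hence
$$\mathrm{Var}\,V=\sum_i\mathbb EV_i(V_i+E_i)\preceq1 .$$

*Diagonal terms.* Now assume $m_\beta\le n^{0.6}$. At most $n^{0.8}$ vertices have $\mu_i^2>n^{-0.2}$, and they contribute $o(1)$ to $\sum_i\mathbb EV_i^2$.

For any other vertex, the $\chi^2$ divergence of the law of its edges from the null is at most $\exp(\sum_j\delta_{ij}^2)-1\lesssim n^{-0.2}$. Cauchy–Schwarz and the moment bounds under the null give $|\mathrm{Var}f_i-\mathbb E_0f_i^2|\preceq n^{-0.1}\mu^4$.

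Since $\mathbb E_0f_i^2=(1+b^2)^{n-1}-1-\mu^2$, (5.4) yields $\sum_i\mathbb EV_i^2\to\sigma^2$.

*Cross terms.* We have
$$0\le\mathbb EV_i\tilde w_{ij}=\varepsilon\,\mathrm{Var}(w_{ij})\,(\mathbb E\ell_i^{(j)}-1)\preceq\varepsilon b^2x_i,\qquad \sum_ix_i\le2\mu\sqrt{nm_\beta}\le2\mu n^{0.8}.$$
Consequently,
$$\sum_i\mathbb E\big|\mathbb E(V_iE_i\mid\mathcal F_i)\big|\preceq\varepsilon^2\mu^4n^{0.8}\to0,\qquad \sum_i|\mathbb EV_iZ_i|\preceq\varepsilon\mu^2n^{0.3}\to0 .$$

*Characteristic function.* Fix $u$ and let $\varphi(t)=\mathbb Ee^{\mathrm i(t\tilde V+u\tilde Z)}$. Write $t\tilde V+u\tilde Z=\Theta_i+\Delta_i$, where $\Delta_i=t(V_i+E_i)+uZ_i$ and $\Theta_i$ is $\mathcal F_i$-measurable.

We have $\mathbb EV_ie^{\mathrm i\Theta_i}=0$ and $\sum_i\mathbb E|V_i|\Delta_i^2\preceq n^{-1/2}$. Taylor's formula and the preceding estimates give
$$\varphi'(t)=-\sum_i\mathbb E\big[V_i\Delta_ie^{\mathrm i\Theta_i}\big]+o(1)=-t\sigma^2\varphi(t)+o(1),$$
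uniformly for bounded $t$. So $\varphi(t)=e^{-t^2\sigma^2/2}\varphi(0)+o(1)$.

Finally, $\tilde Z$ is a sum of independent terms of size $O(n^{-1/2})$. Its variance is $1+O(n^{-1}\sum_i\mu_i)=1+o(1)$. Thus $\varphi(0)\to e^{-u^2/2}$. ∎

## Appendix B. Proof of Corollary 3.3

Throughout, $n\varepsilon^2\to0$ and $z=1/2+it$.

*(i)* Up to constant factors and an additive $o(1)$, $H$ equals $n\mathbb E\min(\varepsilon^2\ell(D)^2,\varepsilon\ell(D))$. For a large constant $K$, the values $D>Knp$ contribute at most $s\mathbb P(D'>Knp)=o(1)$.

For $k=xnp$ with $x\le K$, Stirling's formula gives, uniformly,
$$\mathbb P(D=k)=n^{-cI(x)+o(1)},\qquad \ell(k)=n^{\psi(x)+o(1)},\qquad \psi(x)=c\,(x\log(1+\tau_0)-\tau_0).$$
So $H$ grows polynomially if $\alpha$ is below
$$\max_x\min\{F_1(x),F_2(x)\},\qquad F_1=\psi+\tfrac12(1-cI),\qquad F_2=\psi+1-cI,$$
and $H\to0$ if $\alpha$ is above it.

Both functions are concave. The maximum of $F_1$ is $(1+c\tau_0^2)/2$, attained at $(1+\tau_0)^2$. The maximum of $F_2$ is $1$, attained at $1+\tau_0$. Their minimum equals $F_1$ on $[1,x_c]$ and $F_2$ beyond $x_c$. The displayed maximum is therefore $\alpha^*$, and Theorem 3.2(i) applies.

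*(ii)* Here $\tau\to0$ and $n\mathbb EX^2\to e^x$. For small $\delta>0$,
$$n\mathbb E|X|^{2+\delta}\lesssim n\varepsilon^{2+\delta}e^{(2+\delta)(1+\delta)\mu^2(1+o(1))/2}=n^{\delta(2\alpha-3/2)+O(\delta^2)+o(1)}\to0 .$$
Hence $(\mathbb E(1+X)^z)^n\to\exp\{z(z-1)e^x/2\}$. The limit is $\mathbb Ee^{zW}$ for $W\sim\mathcal N(-e^x/2,e^x)$. Apply dominated convergence in (3.1).

*(iii)* Here $\theta\sim\mu/\sqrt{npq}\to0$, and
$$\log\ell(k)=\theta(k-(n-1)p)-(1+o(1))\mu^2/2 .$$
The definition of $k_0$ gives $k_0-np\sim\gamma\theta npq$. For $k-k_0=O(1/\theta)$, it follows that
$$\log\frac{\mathbb P(D=k+1)}{\mathbb P(D=k)}\sim-\gamma\theta .$$
Thus the measure $n\mathbb P(\varepsilon\ell(D)\in dx)$ converges vaguely on $(0,\infty)$ to $ax^{-\gamma-1}dx$.

The binomial law is log-concave. So for any small $\delta>0$ and large $n$, the atom at $x$ is $O(\theta\max\{x^{-\gamma-\delta},x^{-\gamma+\delta}\})$.

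Let $F(x)=(1+x)^z-1-zx$. For $x\ge-1/2$ we have $|F(x)|\lesssim\min(x^2,|x|)$ and $|F'(x)|\lesssim\min(|x|,1)$. Replacing $X$ by $\varepsilon\ell(D)$ therefore changes $n\mathbb EF(X)$ by $O(n\varepsilon^2)$. Since $1<\gamma<2$, dominated convergence and two integrations by parts give
$$n\big(\mathbb E(1+X)^z-1\big)\to a\int_0^\infty F(x)x^{-\gamma-1}dx=a\,\frac{\Gamma(-\gamma)\Gamma(\gamma-z)}{\Gamma(-z)} .$$
The claim follows from (3.1) and Theorem 3.2(i). ∎
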